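\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hlf}{\tfrac12}
\newcommand{\p}{\partial}
\newcommand{\ev}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{\bf A Unitary Matrix Big Bang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Matrix theory on Ricci-flat power-law plane waves in eleven dimensions, a class that contains the lift of the light-like linear dilaton. For every such background and every finite $N$, we prove that the states of the interacting theory correspond unitarily to wave functions specified at the singularity. Generically the asymptotic motion is free once an explicit phase is removed. Einstein's equation keeps the exponents of the metric within the threshold for this behavior, and only the linear dilaton reaches the threshold; there one interaction survives and is treated exactly. The proofs also cover Yang-Mills theory on the Milne orbifold, with its fermions, on any spatial lattice. The continuum field theory is treated only classically. For the eleven-dimensional models we also prove that the comoving matrix coordinates commute at late times in every state.
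\end{abstract}

\section{Introduction}

A theory that describes a big bang ought to say what data can be given there, and whether those data account for every state found later. Matrix theory \cite{BFSS,MST} turns this into a question about a Schr\"odinger equation. Craps, Sethi and Verlinde \cite{CSV} argued that type IIA string theory with a light-like linear dilaton is dual to $(1+1)$-d super-Yang-Mills theory on the Milne orbifold. The gauge coupling vanishes at the singularity and grows without bound at late times. This suggested that the singularity is under control, and that commuting coordinates emerge from it. The construction was extended in \cite{Li,BO} to the plane waves
\be\label{metric}
ds^2=-2\,du\,dv+\sum_{a=1}^9u^{2p_a}dx_a^2,\qquad u>0,
\ee
which arise as Penrose limits of many singular space-times \cite{Penrose}.

The size of a coupling does not settle either issue. The potential is unbounded and has flat directions, and tidal forces push the matrices to infinity. The evidence obtained so far comes from special classical solutions \cite{DM}, one-loop potentials \cite{loop}, and an adiabatic expansion \cite{CE}; see \cite{Craps} for a list of open questions. Two studies are closest to ours. Awad et al.\ \cite{Awad} analyzed an anharmonic oscillator with a vanishing coupling. Assuming self-consistently that the potential dominates, they found a divergent phase in the wave function. O'Loughlin and Seri \cite{OS} studied two bosonic $SU(2)$ matrices perturbatively and numerically. They argued that the quartic term is subleading near $u=0$, and they found no clear mechanism that makes the matrices commute at large $u$. We know of no earlier proof, at either end of the evolution, that applies to all states of an interacting model.

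In this work we give such proofs, for any finite $N$ and with the fermions included. Section~\ref{models} introduces two systems. One is the supersymmetric matrix quantum mechanics of (\ref{metric}), which needs no regulator. The other is its matrix string version on a spatial lattice.

In section~\ref{bang} we construct the operator that takes a wave function at the singularity to a state at finite time, and prove that it is unitary. The main difficulty is to show that no state is missed. The outcome is governed by
\be
\nu_a=|p_a-\hlf| .
\ee
If all $\nu_a<3/2$, the asymptotic motion is free up to a phase, even when the potential energy diverges. Einstein's equation in eleven dimensions gives precisely $\nu_a\le 3/2$, and the background of \cite{CSV} is the only one that attains the bound. It needs a separate argument, which also shows that weak coupling perturbation theory is asymptotic to the exact evolution.

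In section~\ref{late} we turn to late times in the matrix quantum mechanics. Positivity of the supersymmetric Hamiltonian limits the energy that the tidal field can supply, and this forces the commutators of the comoving coordinates to zero. The last section treats other matrix string backgrounds and the classical continuum theory, and states what is left open.

The tools of comparison dynamics, moving cutoffs and Hamilton-Jacobi phases are borrowed from long-range scattering theory \cite{scatt}. Our phase is also analogous to the counterterms of holographic renormalization \cite{dBVV}. Scattering in time-dependent oscillators of a similar kind has been studied for decaying potentials \cite{Kawamoto}. Here the potential grows quartically, and the estimates that control it are the new ingredient.

\section{The Plane Wave Matrix Models}\label{models}

\subsection{The backgrounds}

The only component of the Ricci tensor of (\ref{metric}) is $R_{uu}=u^{-2}\sum_a p_a(1-p_a)$. The vacuum equation is therefore
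\be\label{einstein}
\sum_{a=1}^9\nu_a^2=\frac94 .
\ee
If $x_a$ is non-compact, the two choices $p_a=\hlf\pm\nu_a$ differ by a change of coordinates. We write
\be
\delta_a=\tfrac32-\nu_a,\qquad \nu_*=\max_a\nu_a,\qquad \delta_*=\tfrac32-\nu_* .
\ee
By (\ref{einstein}), $\delta_*\ge0$. Up to relabeling, equality holds only for
\be\label{lld}
\nu_1=\dots=\nu_8=0,\qquad \nu_9=\tfrac32 .
\ee
With $p_9=-1$ and $u=e^{2QX^+/3}$, this is the lift of the dilaton $\phi=-QX^+$ in flat space. In $D$ dimensions the same equation allows $\nu_*$ to be as large as $\hlf\sqrt{D-2}$. Thus eleven is the largest dimension in which it guarantees $\delta_*\ge 0$.

\subsection{The Hamiltonians}

Let $Z_a$ take values in $u(N)$ or $su(N)$, with invariant norm $|\cdot|$ and structure constants $f_{ABC}$ in an orthonormal basis. Indices $a,b$ run up to $9$, and $i,j$ up to $8$. The flat space Hamiltonian is
\be
H_{\rm BFSS}=\hlf|P|^2+V(Z)+Y(Z),\qquad V=\sum_{a<b}V_{ab},\qquad Y=\sum_aY_a,
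\ee
where
\be
V_{ab}(Z)=\hlf|[Z_a,Z_b]|^2,\qquad Y_a(Z)=\tfrac i2f_{ABC}Z_a^A\,\theta^B\gamma^a\theta^C,\qquad
\{\theta^A_\alpha,\theta^B_\beta\}=\delta^{AB}\delta_{\alpha\beta}.
\ee
The fermions act on a finite-dimensional space, so $\|Y_a(Z)\|\le C|Z_a|$. Throughout, $C$ denotes a constant that is independent of time. It may depend on $N$, the background, the lattice and the state.

The {\it matrix model} of (\ref{metric}), in Brinkmann coordinates, is
\be\label{brink}
H(u)=H_{\rm BFSS}-\sum_a\frac{\nu_a^2-\frac14}{2u^2}\,|Z_a|^2 .
\ee
A dilation and a Gaussian phase implement the change of variables
\be\label{rosen}
Z_a=u^{p_a}X_a,\qquad P_a-\frac{p_a}{u}Z_a=u^{-p_a}\Pi_a,
\ee
which removes the tidal term and gives the form written in \cite{Li}. We choose $p_a=\hlf-\nu_a$ and use the time $\tau=\log u$, with a dot for $d/d\tau$. The Hamiltonian becomes
\be\label{h}
h(\tau)=\hlf\sum_ae^{2\nu_a\tau}|\Pi_a|^2+\sum_{a<b}e^{(2\delta_a+2\delta_b-3)\tau}V_{ab}(X)+\sum_ae^{\delta_a\tau}Y_a(X).
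\ee
The singularity is at $\tau=-\infty$.

When $x_9$ is periodic, $[X_9,\,\cdot\,]$ is replaced by a covariant derivative on a circle \cite{Taylor}. For the exponents (\ref{lld}) this gives the Milne theory of \cite{CSV} in temporal gauge, with coupling $g=e^{3\tau/2}$. We define the {\it lattice model} by dividing the circle into any finite number of sites. The $X_i$ and the fermions live on sites. The variable $X_9$ is now the collection of unitary link matrices $G(n)$, and $-|\Pi_9|^2$ is the invariant Laplacian. The $V_{ij}$ and $Y_i$ are summed over sites, while
\be
V_{i9}\propto\sum_n|G(n)X_i(n+1)G(n)^{-1}-X_i(n)|^2 .
\ee
For $Y_9$ we allow any gauge invariant Hermitian fermion hopping term that is smooth in the links. Powers of the lattice spacing are absorbed into these definitions, and the Hamiltonian is again (\ref{h}). In both models our constructions commute with gauge transformations, so they restrict to physical states.

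Call a normalized state $\psi$ {\it regular} if it remains square integrable when acted on by a momentum, by a non-compact coordinate, or by the square root of the bosonic potential. Such states are dense. We use the theorem that closed semibounded quadratic forms with a fixed domain, twice continuously differentiable in time, generate a unique unitary propagator preserving that domain \cite{Kisynski}. It applies on any bounded time interval after the substitution $\psi=e^{ic\tau|X|^2/2}\tilde\psi$ with $c$ large, where $X$ stands for the non-compact coordinates. This shifts the momenta and adds a term $\hlf c|X|^2$, which dominates $Y$.

Hence regular states stay regular and obey $d\ev h/d\tau=\ev{\p_\tau h}$. The same holds in every frame reached by dilations and Gaussian phases, which justifies the Ehrenfest relations used below. It also holds for the cut-off Hamiltonians we will meet. We write $U(\tau)$ for the propagator of $h$ from $0$ to $\tau$.

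\subsection{Comparing two evolutions}\label{compare}

Write $h\leadsto h'$ if every solution for $h$ approaches a solution for $h'$ in norm as $\tau\to-\infty$. Equivalently, $U'(\tau)^\dagger U(\tau)$ converges strongly. The relation is transitive, and it need only be checked on a dense set. If $h\leadsto h'$ and $h'\leadsto h$, the two limits are inverse isometries, and so they are unitary.

By Duhamel's formula, a family $\xi(\tau)$ approaches a solution for $h'$ whenever $\|(i\p_\tau-h')\xi\|$ is integrable at $-\infty$. We will apply this to cut-off solutions. Fix a smooth function $0\le\chi_0\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $x$ be the non-compact coordinates, possibly rescaled in time, with velocities $\dot x=\p_\tau x+i[h,x]$. Set $\chi=\chi_0(|x|/\rho)$, where $\rho$ is an exponential in $\tau$. Both $1-\chi$ and $\rho\,\p_\rho\chi$ are bounded by $C|x|/\rho$. A regular solution for $h$ therefore satisfies
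\be\label{cut}
\|(1-\chi)\psi\|+\|(i\p_\tau-h)\chi\psi\|\le C\,\frac{\|x\psi\|+\|\dot x\psi\|}{\rho}+C\,\frac{|[x,\dot x]|}{\rho^2},
\ee
where $[x,\dot x]$ is a matrix of c-numbers. Suppose that the right side decays exponentially for all regular solutions, and that $h'=h$ on $|x|<3\rho$ at sufficiently early times. Then $h\leadsto h'$.

\section{The Approach to the Singularity}\label{bang}

We first state the results. Define the free propagator
\be
U_0(\tau)=\exp\Big(-\frac i2\sum_at_a(\tau)|\Pi_a|^2\Big),
\ee
where $t_a=e^{2\nu_a\tau}/2\nu_a$ if $\nu_a>0$, and $t_a=\tau$ if $\nu_a=0$. Its generator $h_0$ is the kinetic term of (\ref{h}).

{\it For the matrix model with $\nu_*<3/2$, there is a real gauge invariant polynomial $S$ in the $X_a$, with time-dependent coefficients, such that
\be\label{main1}
\Omega=\lim_{\tau\to-\infty}U(\tau)^\dagger\,e^{iS(\tau,X)}\,U_0(\tau)
\ee
exists as a strong limit and is unitary.} We prove this in sections~\ref{phase} and \ref{complete}. The lattice version is given in section~\ref{lattice}.

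The one remaining solution of (\ref{einstein}) is (\ref{lld}). In that case write $A=X_9$, $E=\Pi_9$ and $g=e^{3\tau/2}$. Then
\be\label{hcrit}
h=H_0+g\sum_iY_i+g^2\Big(\hlf|E|^2+\sum_{i<j}V_{ij}\Big),\qquad
H_0=\sum_i\Big(\hlf|\Pi_i|^2+V_{i9}\Big)+Y_9 .
\ee
The operator $H_0$ commutes with $A$. It is solvable, since it describes free fields in the static background $A$.

{\it For the light-like linear dilaton, in both the matrix model and the lattice model,
\be\label{main2}
\Omega=\lim_{\tau\to-\infty}U(\tau)^\dagger\,e^{-iH_0\tau}
\ee
exists as a strong limit and is unitary.} This is proved in section~\ref{critical}.

\subsection{The divergent phase}\label{phase}

Assume $\delta_*>0$. The coefficient of $V_{ab}$ in (\ref{h}) fails to be integrable when $\nu_a+\nu_b\ge3/2$, which (\ref{einstein}) permits. To deal with this, put $\psi=e^{iS}\varphi$. The Hamiltonian for $\varphi$ is
\be\label{hS}
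h_S=h_0+\hlf(b\cdot\Pi+\Pi\cdot b)+R+\sum_ae^{\delta_a\tau}Y_a,
\ee
where $b_a=e^{2\nu_a\tau}\nabla_aS$, with $\nabla_a=\p/\p X_a$, and
\be
R=\p_\tau S+\hlf\sum_ae^{2\nu_a\tau}|\nabla_aS|^2+\sum_{a<b}e^{(2\delta_a+2\delta_b-3)\tau}V_{ab}.
\ee
We want $b$ and $R$ to be polynomials with exponentially decaying coefficients.

Choose an integer $n_*\ge2$ with $2n_*\delta_*>3$, and take a sum over multi-indices $n\in\mathbb Z_{\ge0}^9$,
\be
S=\sum_{2\le|n|\le n_*}e^{(2n\cdot\delta-3)\tau}S_n(\tau,X).
\ee
Let $e_a$ be the unit multi-indices. Put $V_n=V_{ab}$ if $n=e_a+e_b$ with $a<b$, and $V_n=0$ otherwise. The terms of $R$ with $|n|\le n_*$ cancel provided
\be\label{rec}
(\p_\tau+2n\cdot\delta-3)S_n=-V_n-\hlf\sum_a\ \sum_{k+l=n+e_a}\nabla_aS_k\cdot\nabla_aS_l .
\ee
On the right $|k|,|l|<|n|$. The operator on the left maps the polynomials in $\tau$ onto themselves. So (\ref{rec}) determines polynomials $S_n$ recursively, if we integrate from $\tau=0$ whenever $2n\cdot\delta=3$.

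By induction, $S_n$ depends on $X_a$ only if $n_a\ge1$. Indeed, a non-zero product in (\ref{rec}) needs $k_a,l_a\ge1$, and then $n\ge k$ and $n\ge l$ componentwise. It follows that each term of $b_a$ carries a factor $e^{2(n-e_a)\cdot\delta\,\tau}$, where $n-e_a$ is non-negative and non-zero. This factor decays. The terms left in $R$ have $|n|>n_*$, so they decay as well.

If all $\nu_a+\nu_b<3/2$ for $a\neq b$, one may simply take $S=0$. Otherwise, away from vanishing denominators, the phase begins with
\be
S=\sum_{a<b}\frac{u^{3-2\nu_a-2\nu_b}}{2\nu_a+2\nu_b-3}\,V_{ab}(X)+\dots .
\ee
This first term is the matrix analogue of the phase in \cite{Awad}.

For a Schwartz function $\varphi$, every Schwartz seminorm of $U_0(\tau)\varphi$ grows at most polynomially as $\tau\to-\infty$. Hence $\|(h_S-h_0)U_0\varphi\|$ decays exponentially. This shows that $h_0\leadsto h_S$, so the limit (\ref{main1}) exists and is an isometry.

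\subsection{Completeness below the threshold}\label{complete}

It remains to prove that $h_S\leadsto h_0$. We do this in three steps, with $\tau\le0$ throughout.

The first step is to show that every state leaves the nonlinear region. Introduce
\be
W_a=uZ_a=e^{\delta_a\tau}X_a,\qquad \dot W_a=\delta_aW_a+e^{(3-\delta_a)\tau}\Pi_a .
\ee
Their components obey $[W,\dot W]=ie^{3\tau}$. The interaction in (\ref{h}) equals $e^{-3\tau}V(W)+Y(W)$, and the Heisenberg equations read
\be\label{damped}
\ddot W_a=3\dot W_a-\mu_aW_a-\p_aV-e^{3\tau}\p_aY,\qquad \mu_a=\tfrac94-\nu_a^2,
\ee
with $\p_a=\p/\p W_a$. Run toward the singularity, this is damped motion. The mass terms $\mu_a$ are all positive exactly when $\nu_*<3/2$.

Consider the operator
\be\label{Lambda}
\Lambda=\hlf|\dot W-W|^2+\sum_a(1+\hlf\mu_a)|W_a|^2+V(W)+e^{3\tau}Y(W).
\ee
Using (\ref{damped}), together with $W\cdot\p V=4V$ and $W\cdot\p Y=Y$, we find
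\be\label{dLambda}
\frac{d}{d\tau}\ev\Lambda=\Big\langle2|\dot W|^2+\sum_a\mu_a|W_a|^2+4V+4e^{3\tau}Y\Big\rangle .
\ee
For any $\epsilon>0$ we have $\|e^{3\tau}Y(W)\|\le\epsilon|W|^2+C_\epsilon e^{3\tau}$. So if $K$ is large enough, both $f=\ev\Lambda+Ke^{3\tau}$ and $\dot f$ lie between positive multiples of $\ev{|\dot W|^2+|W|^2+V}+e^{3\tau}$. Thus $\dot f\ge2\kappa f>0$ for some $\kappa>0$, and $f(\tau)\le f(0)e^{2\kappa\tau}$. Every regular solution therefore obeys
\be\label{contract}
\|W\psi\|+\|\dot W\psi\|\le Ce^{\kappa\tau}.
\ee
We may assume that $\kappa\le\delta_*$.

Let $r=e^{\kappa\tau/2}$, and define $h_1$ by replacing $V(W)$ in $h$ with
\be
V^{(1)}=\chi_0(|W|/3r)\,V(W).
\ee
For $x=W$ and $\rho=r$, the right side of (\ref{cut}) is $O(e^{\kappa\tau/2})$. We conclude that $h\leadsto h_1$.

The second step is to bound the original matrices $X_a$ under the evolution $h_1$. The force on $W_a$ is proportional to $W_a$ itself, in the sense that $|\p_aV|\le C|W|^2|W_a|$. Since the cutoff is radial, this gives
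\be\label{force}
|\p_aV^{(1)}|\le Ce^{\kappa\tau}|W_a| .
\ee
The velocity $\dot X_a=e^{2\nu_a\tau}\Pi_a$ satisfies
\be
\ddot X_a=2\nu_a\dot X_a-e^{-\delta_a\tau}\p_aV^{(1)}-e^{(3-\delta_a)\tau}\p_aY .
\ee
The first term on the right cannot increase the velocity toward the past. The last is bounded by $Ce^{3\tau/2}$. For a regular solution for $h_1$ we obtain
\be
\|\dot X_a\psi(\tau)\|\le C+C\int_\tau^0e^{\kappa s}\|X_a\psi(s)\|\,ds,\qquad
\|X_a\psi(\tau)\|\le C+\int_\tau^0\|\dot X_a\psi(s)\|\,ds .
\ee
Because $(1+|s|)e^{\kappa s}$ is integrable, Gronwall's inequality yields
\be\label{Xbound}
\|\dot X\psi\|\le C,\qquad \|X\psi\|\le C(1+|\tau|).
\ee

The third step is to remove the remaining interaction. Let $\rho=e^{-\eta\tau}$ with $0<\eta<\delta_*/2$. Define $h_2$ from (\ref{hS}) by multiplying $b$, $R$ and the $Y_a$ by $\chi_0(|X|/3\rho)$. These are polynomials of fixed degree with exponentially decaying coefficients. If $\eta$ is small enough, the cut-off functions and their first two derivatives are therefore $O(e^{\epsilon\tau})$ uniformly in $X$, for some $\epsilon>0$.

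At early times, $|X|<3\rho$ implies $|W|<3r$, where $h_1=h$. So the Hamiltonian $(h_1)_S$, obtained from $h_1$ by removing the phase $e^{iS}$, agrees with $h_2$ on $|X|<3\rho$. The phase commutes with the cutoff. Thus (\ref{cut}) with $x=X$, together with (\ref{Xbound}), gives $(h_1)_S\leadsto h_2$.

Finally, $\Pi$ commutes with $h_0$, and so
\be
\|[h_2,\Pi]\varphi\|+\|(h_2-h_0)\varphi\|\le Ce^{\epsilon\tau}\big(\|\Pi\varphi\|+\|\varphi\|\big).
\ee
The bound on the commutator shows that $\|\Pi\varphi\|$ stays bounded along regular solutions for $h_2$. The other bound then shows that $h_2\leadsto h_0$. Altogether,
\be
h_S\leadsto(h_1)_S\leadsto h_2\leadsto h_0,
\ee
and (\ref{main1}) is unitary.

\subsection{The light-like linear dilaton}\label{critical}

For the exponents (\ref{lld}) the mass $\mu_9$ vanishes, and the argument leading to (\ref{contract}) fails. We work instead with (\ref{hcrit}), treating both models together. In this subsection $X$ and $\Pi$ refer to the eight scalars, and $T=1+|\tau|$. In the lattice model, terms containing $\|A\psi\|$ are to be dropped.

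We begin with existence. Let $\mathcal D$ be the space of smooth wave functions that have compact support in $A$ and are Schwartz in $X$. At fixed $A$, the bosonic part of $H_0$ is a set of oscillators whose squared frequencies are non-negative. The operators $X$ and $\Pi$ thus evolve linearly, with coefficients of order $T$ at most, uniformly on compact sets of $A$. By Duhamel's formula, each $A$ derivative of $e^{-iH_0\tau}$ inserts one time integral and an operator at most quadratic in $X$. Hence $e^{-iH_0\tau}$ preserves $\mathcal D$, with polynomial growth of all seminorms. It follows that
\be\label{hI}
h_I(\tau)=e^{iH_0\tau}(h-H_0)e^{-iH_0\tau}
\ee
acts on $\mathcal D$ with bounds of the form $g$ times a power of $T$. This proves that $H_0\leadsto h$.

For the converse, take a regular solution $\psi$. Let $B(\tau)\ge0$ be the expectation value of the bosonic part of $h$, and put $m(\tau)=1+\sup_{[\tau,0]}\sqrt B$. Since $\dot X=\Pi$ and $\dot A=g^2E$, we have $\|X\psi\|\le CTm$ and $\|A\psi\|\le Cm$. The bosonic terms of $\p_\tau h$ are non-negative, so
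\be
\frac d{d\tau}\ev h\ge-Cg\|X\psi\|\ge-CgTm .
\ee
Integrating from $\tau$ to $0$ gives $\ev h\le Cm$. The fermionic terms of $\ev h$ are also bounded by $Cm$. Hence $m^2\le Cm$, and $m$ is bounded. In particular,
\be\label{apriori}
\|\Pi\psi\|+g\|E\psi\|+\|A\psi\|+\sum_i\ev{V_{i9}}\le C,\qquad\|X\psi\|\le CT .
\ee
Now cut off all non-compact coordinates at $\rho=g^{-1/10}$, and set $\xi=\chi\psi$. By (\ref{cut}) and (\ref{apriori}),
\be\label{xi}
\|\psi-\xi\|+\|(i\p_\tau-h)\xi\|\le CTg^{1/10},\qquad\|E\xi\|\le C/g .
\ee

This does not yet allow us to drop the term $g^2|E|^2$. We must rule out a finite amount of electric energy surviving down to the singularity. For $\lambda\ge1$, introduce the heat operator
\be
F_\lambda=\exp(-|E|^2/\lambda^2).
\ee
It commutes with every term of $h$ except $\mathcal U=\sum_iV_{i9}+Y_9$. Suppose that $(A,X)$ lies in the support of $\chi$, and that $A'$ is at distance $d$ from $A$. Then
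\be
\|\mathcal U(A',X)-\mathcal U(A,X)\|\le C\rho^3(d+d^2).
\ee
The kernel of $F_\lambda$ is positive and symmetric, has unit integral, and has mean square displacement $O(\lambda^{-2})$. This holds both on a vector space and on a compact group. Schur's test therefore gives
\be\label{comm}
\|[h,F_\lambda]\xi\|=\|[H_0,F_\lambda]\xi\|\le C\rho^3/\lambda .
\ee

Fix $\tau$, hold $\lambda=g(\tau)^{-1/2}$ constant, and follow $(1-F_\lambda)\xi(s)$ from $s=\tau/4$ down to $s=\tau$. Since $1-e^{-y}\le\sqrt y$, its initial norm is at most $\|E\xi(\tau/4)\|/\lambda\le Cg(\tau)^{1/4}$. By (\ref{xi}) and (\ref{comm}), it solves the Schr\"odinger equation for $h$ with a source of norm at most $Cg(\tau)^{1/5}+CTg(s)^{1/10}$. Writing $F=e^{-g|E|^2}$, we conclude that at time $\tau$
\be\label{highE}
\|(1-F)\xi\|\le CTg^{1/40}.
\ee

So $F\xi$ approaches $\psi$ in norm. It satisfies
\be
(i\p_\tau-H_0)F\xi=i\dot F\xi+F(i\p_\tau-h)\xi+F(h-H_0)\xi+[F,H_0]\xi .
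\ee
The first term is at most $\frac32\|(1-F)\xi\|$ in norm, because $ye^{-y}\le1-e^{-y}$. The second is bounded by (\ref{xi}). The third is $O(g+g\rho+g^2\rho^4)$, because $\|g^2|E|^2F\|\le g$. The last is $O(g^{1/5})$ by (\ref{comm}). All four are integrable. Hence $h\leadsto H_0$, and (\ref{main2}) is unitary.

We can also bound the error of the weak coupling expansion. For $\varphi_0\in\mathcal D$, define $\varphi_{k+1}(\tau)=-i\int_{-\infty}^\tau h_I\varphi_k$. By the bounds on (\ref{hI}), every seminorm of $\varphi_k$ is at most $g^k$ times a polynomial in $T$. The sum of the first $K$ terms solves the interaction picture equation up to the source $-h_I\varphi_{K-1}$. Unitarity then gives, for some integer $n_K$,
\be
\Big\|U(\tau)\Omega\varphi_0-e^{-iH_0\tau}\sum_{k<K}\varphi_k(\tau)\Big\|\le C_K\,g^K\,T^{n_K}.
\ee
Since $\Omega$ is unitary, this holds on a dense set of exact solutions.

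\subsection{What is the state at the big bang?}

The state at the singularity is $\varphi=\Omega^\dagger\psi(0)$. Every normalizable $\varphi$ occurs, each solution has exactly one, and inner products are preserved. In particular, there is no additional sector in which the quartic interaction keeps the matrices bound all the way to $u=0$. We take $N\ge2$ in the remarks that follow.

Below the threshold, the joint distribution of those $X_a$ with $\nu_a>0$ converges to the corresponding marginal of $|\varphi|^2$. Commuting pairs form a set of measure zero, so these matrices fail to commute with probability one. This is true even if the coefficient of $V_{ab}$ diverges. It was argued in \cite{Li} that such a divergence forces $[X_a,X_b]=0$ at the big bang, for instance when $\nu_8=\nu_9=3/\sqrt8$. We see that it only produces a phase.

At the threshold the behavior really changes. In a state $e^{iS}U_0\varphi$, with any real $S$, the pair $(X_9,X_i/\tau)$ has an absolutely continuous limiting distribution. Thus $V_{i9}$ would grow like $\tau^2$, in contradiction with (\ref{apriori}). So the condition $\nu_*<3/2$ in (\ref{main1}) cannot be weakened to $\nu_*\le3/2$. What happens instead is described by $H_0$. The gauge field freezes, the covariantly constant components of the $X_i$ move linearly in $\tau$, and all other components keep oscillating.

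These results do not decide whether anything precedes the singularity. A time-reversed model on $u<0$ has its own unitary $\Omega$, and any unitary map between the two spaces of asymptotic data defines a unitary transition. Our analysis does not select one. Prescriptions of this kind are discussed in \cite{across}.

\section{Late Times and Commuting Coordinates}\label{late}

We now consider the matrix model as $u\to\infty$. We exclude flat space, so that (\ref{einstein}) gives $\hlf<\nu_*\le\frac32$. Freely falling particles separate like $u^{1/2+\nu_a}$, up to a logarithm when $\nu_a=0$. The comoving coordinates at late times are therefore
\be
\hat X_a=u^{-1/2-\nu_a}Z_a .
\ee
For the linear dilaton, $\hat X_i=X_i$ are the string frame coordinates.

{\it Every regular physical state obeys, for $u\ge1$,
\be\label{main3}
\big\langle|[\hat X_a,\hat X_b]|^2\big\rangle\le C\,u^{-\delta_*-2\nu_a-2\nu_b}.
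\ee
The exponent vanishes only for the transverse coordinates of the linear dilaton. In that case it is still true that}
\be\label{main4}
\lim_{u\to\infty}\big\langle|[X_i,X_j]|^2\big\rangle=0 .
\ee
By density and unitarity, all these commutators then tend to zero in probability in every normalizable physical state. No adiabatic approximation or large separation of eigenvalues is assumed.

\subsection{A bound from supersymmetry}

Work with (\ref{brink}), and let a prime denote $d/du$. Put $z_a=\|Z_a\psi\|>0$ and $\mathcal E=\ev{H_{\rm BFSS}}$. Then $z_az_a'={\rm Re}\,\ev{Z_a\cdot P_a}$, and the energy identity gives
\be\label{work}
\mathcal E'=u^{-2}\sum_a(\nu_a^2-\tfrac14)\,z_az_a' .
\ee
On physical states $H_{\rm BFSS}$ is a sum of squares of supercharges, so it is non-negative \cite{dWLN}. Applying this to the state $\exp(-\frac i2\sum_ac_a|Z_a|^2)\psi$, we find that for all real $c_a$
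\be\label{K}
\mathcal K_c\equiv\Big\langle\hlf\sum_a|P_a-c_aZ_a|^2+V+Y\Big\rangle
=\mathcal E-\hlf\sum_az_a'^{\,2}+\hlf\sum_a(z_a'-c_az_a)^2\ge0 .
\ee
In particular, $\mathcal E\ge\hlf\sum_az_a'^{\,2}$.

Let $q=\hlf+\nu_*$, so that $1<q\le2$. Define
\be
\zeta_a=u^{-q}z_a,\qquad I=u^{2-2q}\Big(\mathcal E-\hlf\sum_az_a'^{\,2}\Big)\ge0,\qquad k_a=\nu_*^2-\nu_a^2\ge0 .
\ee
Since $\nu_a^2-\frac14=q(q-1)-k_a$, equation (\ref{work}) becomes
\be\label{lyap}
\begin{split}
\frac d{d\tau}\Big[I+\hlf\sum_a(\dot\zeta_a+q\zeta_a)^2&+\hlf\sum_a\big(q(q-1)+k_a\big)\zeta_a^2\Big]\\
&=-(q-1)\Big(2I+\sum_a\dot\zeta_a^2\Big)-q\sum_ak_a\zeta_a^2 .
\end{split}
\ee
The bracket is a sum of non-negative terms, and it does not increase. Therefore $z_a\le Cu^q$ and $\mathcal E\le Cu^{2q-2}$. Using $q\le2$, we obtain
\be\label{Vlate}
\ev{\hlf|P|^2+V(Z)}\le\mathcal E+C\sum_az_a\le Cu^q .
\ee
Rescaling to $\hat X_a$ gives (\ref{main3}).

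\subsection{The marginal case}

For the linear dilaton, $q=2$ and $k_i=9/4$. Integrating (\ref{lyap}) shows that $I$, $\dot\zeta_a^2$ and $\zeta_i^2$ are integrable over $\tau>0$. In particular, $\zeta_i\to0$.

Choose $c_9=2/u$ and $c_i=1/(2u)$ in (\ref{K}). Then
\be
u^{-2}\mathcal K_c=I+\hlf\dot\zeta_9^2+\hlf\sum_i\big(\dot\zeta_i+\tfrac32\zeta_i\big)^2
\ee
is non-negative and integrable in $\tau$. Moreover, $\mathcal K_c$ is the energy in the frame (\ref{rosen}) with $p_a=\hlf+\nu_a$. In that frame each term of the Hamiltonian is a power of $u$ times a fixed operator. So $u\mathcal K_c'$ is a linear combination, with constant coefficients, of $\ev{|P_a-c_aZ_a|^2}$, $\ev{V_{ab}(Z)}$ and $\ev{Y_a(Z)}$. Each of these is $O(u^2)$, by (\ref{Vlate}) and $z_a\le Cu^2$. An integrable function with a bounded derivative tends to zero, and hence $u^{-2}\mathcal K_c\to0$.

The term $Y_9$ in $\mathcal K_c$ can be negative and of order $u^2$, so a crude estimate of it would lose the result. Here we use the cancellation of zero-point energies \cite{dWLN}. At fixed $Z_9$, the eight remaining matrices are harmonic oscillators, and the shifts by $c_i$ can be removed by a phase. Thus
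\be
\sum_i\Big(\hlf|P_i-c_iZ_i|^2+V_{i9}\Big)\ge4\,{\rm tr}\,|{\rm ad}\,Z_9| .
\ee
The lowest eigenvalue of the fermion bilinear $Y_9$ is $-\frac14{\rm tr}\,|\gamma^9\otimes{\rm ad}\,Z_9|=-4\,{\rm tr}\,|{\rm ad}\,Z_9|$. The sum of the two contributions is non-negative, as is the kinetic term of $Z_9$. Dropping them from $\mathcal K_c$, and using $V_{ij}(Z)=u^2V_{ij}(X)$, we arrive at
\be
\sum_{i<j}\ev{V_{ij}(X)}\le u^{-2}\mathcal K_c+C\sum_i\zeta_i\longrightarrow0 .
\ee
This proves (\ref{main4}).

\section{Some Extensions}

\subsection{Other matrix string backgrounds}\label{lattice}

Reducing (\ref{metric}) along $x_9$ gives the type IIA plane waves of \cite{BO}, with $g_s=u^{3p_9/2}$. The singularity is strongly coupled when $p_9<0$. Then $p_9=\hlf-\nu_9$, as in (\ref{h}), and (\ref{einstein}) implies that either $\nu_*<3/2$ or the background is (\ref{lld}). To cover all these singularities, it remains to prove (\ref{main1}) for the lattice model.

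Section~\ref{phase} is unchanged, if ``polynomial'' is taken to mean polynomial in the $X_i$ with coefficients smooth in the links. In section~\ref{complete}, let $W$ denote only the eight $W_i$. Add to $\Lambda$ the term $\hlf|v|^2$, where $v=e^{(3-\delta_9)\tau}\Pi_9$. The potential $V(W)$ is replaced by $\mathcal V_4+\mathcal V_2$, with
\be
\mathcal V_4=\sum_{i<j}V_{ij}(W),\qquad\mathcal V_2=e^{2\delta_9\tau}\sum_iV_{i9}(W_i,G).
\ee
The bosonic terms on the right of (\ref{dLambda}) become
\be
2|\dot W|^2+\sum_i\mu_i|W_i|^2+(3-\delta_9)|v|^2+4\mathcal V_4+(2+2\delta_9)\mathcal V_2,
\ee
and all coefficients are again positive. The fermionic terms in $\Lambda$ and its derivative are $O(e^{3\tau}(1+|W|))$. So (\ref{contract}) follows as before.

All cutoffs are now imposed on the scalars only. The bound (\ref{force}) still holds for $a\le8$, because $\kappa\le2\delta_9$. In the last step, the components of $\Pi_9$ are invariant vector fields. They commute with the Laplacian and close under commutation, so the same estimate applies. Thus (\ref{main1}) is unitary for the lattice model as well.

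\subsection{The classical theory on the Milne orbifold}

For classical bosonic fields the lattice can be dispensed with. Take any smooth solution on the cylinder, with $g=e^{3\tau/2}$, $D=\p_\sigma+[A,\,\cdot\,]$ and $V=\sum_{i<j}V_{ij}$. The equations are
\be
\dot X=\Pi,\quad\dot\Pi=D^2X-g^2\nabla V,\quad\dot A=g^2E,\quad\dot E=-[X_i,DX_i],\quad DE=-[X_i,\Pi_i].
\ee
With $\|\cdot\|$ now the $L^2$ norm on the circle, the energy is
\be
H=\hlf\|\Pi\|^2+\hlf\|DX\|^2+g^2\Big(\hlf\|E\|^2+\int V\,d\sigma\Big).
\ee

Since $\dot H\ge0$, the energy is bounded for $\tau\le0$. We use the gauge invariant inequality $\|f\|_\infty\le C(\|f\|+\|Df\|)$. With $T=1+|\tau|$, it gives $\|X\|_\infty\le CT$. The last two field equations then give $\|E\|_\infty\le CT^2$. Hence $A$ converges uniformly to some $A_0$, with error $O(g^2T^2)$.

Let $D_0=\p_\sigma+[A_0,\,\cdot\,]$ and $J_\pm=\Pi\pm DX$. In $L^2$ we have
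\be
(\p_\tau\mp D_0)J_\pm=\pm[A-A_0,J_\pm]-g^2\nabla V\pm g^2[E,X]=O(g^2T^3).
\ee
Because $D_0$ is anti-self-adjoint, $J_\pm=J^0_\pm+O(g^2T^3)$, where the $J^0_\pm$ solve the homogeneous equations. Put $\Pi^0=\hlf(J_+^0+J^0_-)$ and $X^0=X-\int_{-\infty}^\tau(\Pi-\Pi^0)$. The difference $D_0X^0-\hlf(J_+^0-J_-^0)$ is constant in time and tends to zero in $H^{-1}$, so it vanishes. Therefore
\be
\ddot X^0=D_0^2X^0,\qquad\|X-X^0\|_{H^1}+\|\dot X-\dot X^0\|\le Cg^2T^3 .
\ee
This is the classical counterpart of (\ref{main2}), for data of any size.

At late times, $\frac d{d\tau}(H/g^2)=-\frac32g^{-2}(\|\Pi\|^2+\|DX\|^2)$. So $\alpha=\|\Pi\|/g$ is bounded and square integrable over $\tau>0$. The same is true of $\beta=\|X\|/g$, since $\dot\beta\le\alpha-\frac32\beta$. The virial identity
\be
\frac d{d\tau}\int X\cdot\Pi\,d\sigma=\|\Pi\|^2-\|DX\|^2-4g^2\int V\,d\sigma
\ee
implies
\be
4\int V\,d\sigma\le\alpha^2+3\alpha\beta-\frac d{d\tau}\Big(g^{-2}\int X\cdot\Pi\,d\sigma\Big).
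\ee
The expression in parentheses is bounded by $\alpha\beta$. Hence
\be
\int_0^\infty d\tau\int d\sigma\,|[X_i,X_j]|^2<\infty,
\ee
and in this integrated sense every classical solution becomes commutative.

\subsection{What is left open}

Our constants are not uniform in $N$ or in the lattice spacing. We have not constructed the quantum $(1+1)$-d theory in the continuum, nor taken the large $N$ limit that decompactifies the light-like circle. The late time quantum result relies on supersymmetry, which the lattice breaks, so it is established only for non-compact $x_9$. It shows that the coordinates commute, but it does not show that every state separates into gravitons or strings. A complete set of such outgoing states, combined with the unitary $\Omega$ found here, would give an S-matrix from the big bang to the asymptotic future.

\begin{thebibliography}{99}

\bibitem{BFSS} T.~Banks, W.~Fischler, S.~H.~Shenker and L.~Susskind, ``M theory as a matrix model: A conjecture,'' hep-th/9610043.

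\bibitem{MST} L.~Motl, ``Proposals on nonperturbative superstring interactions,'' hep-th/9701025; T.~Banks and N.~Seiberg, ``Strings from matrices,'' hep-th/9702187; R.~Dijkgraaf, E.~Verlinde and H.~Verlinde, ``Matrix string theory,'' hep-th/9703030.

\bibitem{CSV} B.~Craps, S.~Sethi and E.~Verlinde, ``A matrix big bang,'' hep-th/0506180.

\bibitem{Li} M.~Li, ``A class of cosmological matrix models,'' hep-th/0506260.

\bibitem{BO} M.~Blau and M.~O'Loughlin, ``DLCQ and plane wave matrix big bang models,'' arXiv:0806.3255.

\bibitem{Penrose} M.~Blau, M.~Borunda, M.~O'Loughlin and G.~Papadopoulos, ``Penrose limits and spacetime singularities,'' hep-th/0312029.

\bibitem{DM} S.~R.~Das and J.~Michelson, ``pp wave big bangs: Matrix strings and shrinking fuzzy spheres,'' hep-th/0508068.

\bibitem{loop} M.~Li and W.~Song, ``A one loop problem of the matrix big bang model,'' hep-th/0512335; B.~Craps, A.~Rajaraman and S.~Sethi, ``Effective dynamics of the matrix big bang,'' hep-th/0601062; E.~J.~Martinec, D.~Robbins and S.~Sethi, ``Toward the end of time,'' hep-th/0603104.

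\bibitem{CE} B.~Craps and O.~Evnin, ``Adiabaticity and emergence of classical space-time in time-dependent matrix theories,'' arXiv:1011.0820.

\bibitem{Craps} B.~Craps, ``Big bang models in string theory,'' hep-th/0605199.

\bibitem{Awad} A.~Awad, S.~R.~Das, S.~Nampuri, K.~Narayan and S.~P.~Trivedi, ``Gauge theories with time dependent couplings and their cosmological duals,'' arXiv:0807.1517.

\bibitem{OS} M.~O'Loughlin and L.~Seri, ``The non-Abelian gauge theory of matrix big bangs,'' arXiv:1003.0620.

\bibitem{scatt} J.~D.~Dollard, ``Asymptotic convergence and the Coulomb interaction,'' J.\ Math.\ Phys.\ {\bf 5} (1964) 729; L.~H\"ormander, ``The existence of wave operators in scattering theory,'' Math.\ Z.\ {\bf 146} (1976) 69; J.~Derezi\'nski and C.~G\'erard, {\it Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer (1997).

\bibitem{dBVV} J.~de Boer, E.~Verlinde and H.~Verlinde, ``On the holographic renormalization group,'' hep-th/9912012.

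\bibitem{Kawamoto} M.~Kawamoto, ``Quantum scattering with time-decaying harmonic oscillators,'' arXiv:1704.03714.

\bibitem{Taylor} W.~Taylor, ``D-brane field theory on compact spaces,'' hep-th/9611042.

\bibitem{Kisynski} J.~Kisy\'nski, ``Sur les op\'erateurs de Green des probl\`emes de Cauchy abstraits,'' Studia Math.\ {\bf 23} (1964) 285; B.~Simon, {\it Quantum Mechanics for Hamiltonians Defined as Quadratic Forms}, Princeton (1971).

\bibitem{across} B.~Craps and O.~Evnin, ``Quantum evolution across singularities,'' arXiv:0706.0824; M.~Blau, M.~O'Loughlin and L.~Seri, ``Aspects of plane wave (matrix) string dynamics,'' arXiv:1112.3182.

\bibitem{dWLN} B.~de Wit, M.~L\"uscher and H.~Nicolai, ``The supermembrane is unstable,'' Nucl.\ Phys.\ B {\bf 320} (1989) 135.

\end{thebibliography}

\end{document}
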